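\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,left=79pt,right=79pt,top=80pt,bottom=80pt]{geometry}
\usepackage[hidelinks]{hyperref}
\makeatletter
\renewcommand{\subsection}{%
  \@startsection{subsection}{2}{\z@}%
    {.5\linespacing\@plus.7\linespacing}{.35\linespacing}%
    {\normalfont\bfseries\raggedright}}
\makeatother
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F^2}
\newcommand{\J}{\mathcal J}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,d}
\newcommand{\dbar}{\overline\partial}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
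\title[A Short Proof of the Jensen--Entropy Criterion]{A Short Proof of the Jensen--Entropy Criterion in the Bargmann--Fock Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short, self-contained proof of the theorem of Hou and Yang that a locally finite sequence is a uniqueness sequence for the Bargmann--Fock space exactly when its Jensen--entropy functional is infinite. One application of the Hahn--Banach theorem on the space of test functions produces a smooth subharmonic weight on the whole plane. A one-variable $\dbar$ estimate and the Cauchy--Schwarz inequality then produce the required entire function. The argument needs no extremal problem, no compactness of subharmonic functions, and no dimension theorem for weighted Fock spaces.
\end{abstract}
\maketitle

\section*{Introduction}
Write $A$ for area measure on $\C$ and put $d\gamma=\pi^{-1}e^{-|z|^2}\dd A$. The Bargmann--Fock space $\F$ consists of the entire functions $f$ with
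\[
\|f\|^2=\int_\C|f|^2\dd\gamma<\infty.
\]
A sequence $\Lambda$ is called a uniqueness sequence when no nonzero member of $\F$ vanishes on it with at least the given multiplicities. Hou and Yang \cite[Theorem~1.1]{HouYang} proved that this happens exactly when a functional $\E(\Lambda)$, built from Jensen potentials and relative entropy, is infinite. Their result followed an entropy description of exact zero sequences by Hou and Ma \cite{HouMa}.

The difficult implication is the construction of a function from the hypothesis $\E(\Lambda)<\infty$. Hou and Yang solve a minimum problem for subharmonic functions on each disk, show by two variations that the minimizer yields a Jensen density of finite entropy, regularize that density, and let the disks grow. The limit is converted into an entire function by separating the integer atoms of its Riesz measure, invoking the dimension theorem of Borichev, Le, and Youssfi \cite[Theorem~2.6]{BorichevLeYoussfi}, and estimating disk averages in the Gaussian weight. We know of no other proof.

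Our proof rests on two observations. First, the entropy extends to a sublinear functional on nonnegative test functions. The algebraic Hahn--Banach theorem therefore gives a subharmonic distribution on all of $\C$ at once, and a single test function gives the integral bound for its mollification $\varphi$ (Proposition~\ref{prop:duality}). Second, we keep the prescribed zeros in a fixed Weierstrass product $P$, so that only the smooth weight $\varphi$ has to be replaced by an entire function $h$ (Proposition~\ref{prop:realize}). No pointwise estimate of $h$ is needed: if $|h|^2e^{-\varphi}$ is integrable, the Cauchy--Schwarz inequality puts $Ph$ in the $L^1$ Fock space, which lies in $\F$.

Several ingredients come from earlier work. Khabibullin developed the duality between Jensen measures and subharmonic minorants, including its derivation from Hahn--Banach type theorems and the device of averaging the weight \cite{KhabibullinDual,KhabibullinSuperlinear}. His zero-subset theorem \cite[Theorem~1.3]{KhabibullinDual} concerns uniform bounds, allows a logarithmic loss in the weight, and is proved by exhaustion. Proposition~\ref{prop:realize} is not new as a statement. Stronger results are due to Rozenblum and Shirokov \cite[Theorem~3.2]{RozenblumShirokov}, to Borichev, Le, and Youssfi \cite{BorichevLeYoussfi}, and to Khabibullin and Baiguskarov \cite{KhabibullinBaiguskarov}. The division into finite and infinite Riesz mass is also used in \cite{HouYang}, and the idea of spending part of the mass to offset the loss in H\"ormander's theorem is found in \cite[proof of Theorem~3.1]{BorichevLeYoussfi}. For smooth weights these matters take only a few lines, so we prove everything we use, including the one-variable case of H\"ormander's estimate \cite{Hormander}.

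Section~\ref{sec:criterion} contains the whole proof. Section~\ref{sec:complements}, which is not needed for it, recovers the exact value of $\E(\Lambda)$ and treats the other Fock exponents.

\section{The criterion for uniqueness sequences}\label{sec:criterion}

\subsection{Notation and the main statement}
Integrals without a stated domain are over $\C$, and $D_R=\{|z|<R\}$. Let $\D$ be the space of real-valued smooth functions of compact support, and let $\D_+$ be its cone of nonnegative elements. For $k\in\D$ put
\[
V_k(w)=\int\log\Bigl|1-\frac zw\Bigr|\,k(z)\dd A(z),\qquad w\ne0.
\]
When $k$ has integral one, this equals $\int\log|w-z|\,k(z)\dd A(z)-\log|w|$. The smooth Jensen densities and their Gaussian relative entropy are
\begin{gather*}
\J=\Bigl\{\rho\in\D_+:\int\rho\dd A=1,\ V_\rho\geq0\text{ on }\C\setminus\{0\}\Bigr\},\\
H_\gamma(\rho)=\int\rho\log\bigl(\pi\rho\,e^{|z|^2}\bigr)\dd A,
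\end{gather*}
with $0\log0=0$. Every radial $k\in\D_+$ has $V_k\geq0$, because $z\mapsto\log|1-z/w|$ is subharmonic and vanishes at the origin. In particular, $\J$ is nonempty.

Let $\Lambda$ be a locally finite sequence in $\C\setminus\{0\}$, in which the point $\lambda$ occurs $m_\lambda$ times. Denote by $N_\Lambda$ the space of all $f\in\F$ that vanish to order at least $m_\lambda$ at each $\lambda$, and set
\[
\E(\Lambda)=\sup_{\rho\in\J}\Bigl\{2\sum_\lambda m_\lambda V_\rho(\lambda)-H_\gamma(\rho)\Bigr\}.
\]
The sum runs over distinct points, and Lemma~\ref{lem:jensen} shows that it has finitely many nonzero terms.

\begin{theorem}[Hou--Yang]\label{thm:main}
For every locally finite sequence $\Lambda$ in $\C\setminus\{0\}$, with arbitrary multiplicities,
\[
N_\Lambda=\{0\}\quad\Longleftrightarrow\quad\E(\Lambda)=+\infty.
\]
\end{theorem}

Throughout, $\eta\in\D_+$ is a fixed radial function of integral one, supported in $D_1$.

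\subsection{Jensen's formula for a density}
\begin{lemma}\label{lem:jensen}
Let $\rho\in\J$. Then $V_\rho$ vanishes outside a disk, and every entire function $f$ with $f(0)=1$ satisfies
\begin{equation}\label{eq:jensen}
\int\rho\log|f|\dd A=\sum_{f(a)=0}V_\rho(a),
\end{equation}
where zeros are repeated according to multiplicity.
\end{lemma}
\begin{proof}
Let $\supp\rho\subset D_R$. The function
\[
t\longmapsto\int\log|1-tz|\,\rho(z)\dd A(z)
=-\Ree\sum_{n\geq1}\frac{t^n}n\int z^n\rho\dd A,\qquad |t|<1/R,
\]
is harmonic, vanishes at $t=0$, and equals $V_\rho(1/t)\geq0$ elsewhere. By the minimum principle it is identically zero. Hence $V_\rho(w)=0$ for $|w|>R$, and $\int z^n\rho\dd A=0$ for all $n\geq1$.

On a disk slightly larger than $D_R$, write $f=e^g\prod_{|a|\leq R}(1-z/a)$, where the product is over zeros of $f$ and $g$ is holomorphic with $g(0)=0$. The Taylor series of $g$ gives $\int g\rho\dd A=0$, and \eqref{eq:jensen} follows.
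\end{proof}

\subsection{A subharmonic weight from the Hahn--Banach theorem}
\begin{proposition}\label{prop:duality}
Let $W\in L^1_{\mathrm{loc}}(\C)$ be real, let $c\in\R$, and suppose that
\begin{equation}\label{eq:hyp}
\int\rho\,(W-\log\rho)\dd A\leq c\qquad\text{for all }\rho\in\J.
\end{equation}
Then there are a positive locally finite measure $\nu$ and a smooth real function $\varphi$ such that
\[
\Delta\varphi=\nu*\eta,\qquad\int e^{\varphi+W*\eta}\dd A\leq e^c.
\]
\end{proposition}
\begin{proof}
For $\rho\in\D_+$ of mass $m=\int\rho\dd A$, define
\[
G(\rho)=\int\rho\,(\log\rho-W)\dd A-m\log m+cm.
\]
Then $G(t\rho)=tG(\rho)$ for $t\geq0$. Since $x\log x$ is convex, $G$ is convex on densities of mass one, and so by homogeneity it is subadditive on $\D_+$. Consider the convex cone
\[
\K=\{k\in\D:V_k\geq0\text{ on }\C\setminus\{0\}\}.
\]
It contains every radial member of $\D_+$. It also contains $\Delta\psi$ for every $\psi\in\D_+$, since $V_{\Delta\psi}=2\pi\psi$. The elements of $\K\cap\D_+$ are the nonnegative multiples of members of $\J$, so \eqref{eq:hyp} says that $G\geq0$ on $\K\cap\D_+$.

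For $f\in\D$ put
\[
p(f)=\inf\{G(f+k):k\in\K,\ f+k\geq0\}.
\]
A sufficiently large radial $k$ is admissible, so $p(f)<\infty$. If $k$ is admissible for $f$ and $k'$ for $-f$, then
\[
G(f+k)+G(-f+k')\geq G(k+k')\geq0,
\]
so $p(f)>-\infty$. Thus $p$ is a real-valued sublinear functional on $\D$, and the Hahn--Banach theorem gives a linear functional $L\leq p$. For $\rho\in\D_+$ we have $p(\rho)\leq G(\rho)$, and for $k\in\K$ we have $p(-k)\leq G(0)=0$. Therefore
\begin{equation}\label{eq:sandwich}
L\leq G\ \text{ on }\D_+,\qquad L\geq0\ \text{ on }\K.
\end{equation}

Given $R$, fix a radial $k\in\D_+$ with $k\geq1$ on $D_R$. If $f\in\D$ is supported in $D_R$ and $|f|\leq1$, then $L(f)\leq G(f+k)\leq C_R$, because these functions $f+k$ have a common bound and a common compact support. Hence $L$ is a distribution of order zero, that is, locally a signed measure. Since $L(\Delta\psi)\geq0$ for $\psi\in\D_+$, the distribution $\nu=\Delta L$ is a positive measure. The function $\varphi=L*\eta$ is smooth and satisfies $\Delta\varphi=\nu*\eta$.

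Finally, we test \eqref{eq:sandwich} with $\rho=q*\eta\in\D_+$, where
\[
q=e^{\varphi+W*\eta}\,\ind_{D_R},\qquad m=\int q\dd A=\int\rho\dd A\in(0,\infty).
\]
As $\eta$ is even, Fubini's theorem gives $L(\rho)=\int q\varphi\dd A$ and $\int\rho W\dd A=\int q\,(W*\eta)\dd A$. Jensen's inequality gives $\rho\log\rho\leq(q\log q)*\eta$. Consequently,
\begin{align*}
\int q\varphi\dd A=L(\rho)\leq G(\rho)
&\leq\int q\,(\log q-W*\eta)\dd A+m(c-\log m)\\
&=\int q\varphi\dd A+m(c-\log m).
\end{align*}
Thus $m\leq e^c$, and we let $R\to\infty$.
\end{proof}

\subsection{Entire functions for a smooth weight}
We need two classical facts. The second is H\"ormander's estimate in one variable, with its usual proof.

\begin{lemma}\label{lem:potential}
If $b\geq0$ is smooth, bounded, and integrable, there is a smooth real function $U$ with
\[
\Delta U=b,\qquad\lim_{z\to\infty}\frac{U(z)}{\log|z|}=\frac1{2\pi}\int b\dd A.
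\]
\end{lemma}
\begin{proof}
Let $2\pi U(z)$ be the integral against $b(\zeta)\dd A(\zeta)$ of
\[
\log\frac{|z-\zeta|}{1+|\zeta|}
=\log\frac{1+|z-\zeta|}{1+|\zeta|}-\log\Bigl(1+\frac1{|z-\zeta|}\Bigr).
\]
The first term on the right is at most $\log(1+|z|)$ in absolute value, and is asymptotic to $\log|z|$ for fixed $\zeta$. By dominated convergence, its integral is continuous in $z$ and equals $(\int b\dd A+o(1))\log|z|$ as $z\to\infty$. The integral of the second term is the convolution of $b\in L^1\cap L^\infty$ with a function in $L^1+L^\infty$, so it is bounded and continuous. Fubini's theorem gives $\Delta U=b$ in distributions, and $U$ is smooth by Weyl's lemma.
\end{proof}

\begin{lemma}\label{lem:dbar}
Let $\kappa$ be smooth and subharmonic on $\C$, and let $\beta\in C_c^\infty(\C)$ be supported in $\{\Delta\kappa>0\}$. Then $\dbar u=\beta$ has a distributional solution with $\int|u|^2e^{-\kappa}\dd A<\infty$.
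\end{lemma}
\begin{proof}
In $L^2(e^\kappa\dd A)$ the formal adjoint of $\dbar$ is $-T$, where $Tf=\partial f+f\,\partial\kappa$, and $\dbar T-T\dbar=\frac14\Delta\kappa$. Hence every complex-valued $f\in C_c^\infty(\C)$ satisfies
\[
\int|\dbar f|^2e^\kappa\dd A=\int|Tf|^2e^\kappa\dd A+\frac14\int|f|^2e^\kappa\Delta\kappa\dd A.
\]
Since $\Delta\kappa\geq0$ everywhere and $\Delta\kappa$ has a positive minimum on $\supp\beta$, the Cauchy--Schwarz inequality gives
\[
\Bigl|\int\beta f\dd A\Bigr|^2\leq C\int|\dbar f|^2e^\kappa\dd A.
\]
So $\dbar f\mapsto-\int\beta f\dd A$ is a well-defined bounded functional on a subspace of $L^2(e^\kappa\dd A)$. By the Riesz representation theorem there is $u\in L^2(e^{-\kappa}\dd A)$ with $\int u\,\dbar f\dd A=-\int\beta f\dd A$ for all $f$.
\end{proof}

\begin{proposition}\label{prop:realize}
Let $\varphi$ be a smooth real function with $\Delta\varphi=\nu*\eta$, where $\nu$ is a positive locally finite measure. Then there is an entire function $h\not\equiv0$ such that $|h|^2e^{-\varphi}$ is bounded or integrable.
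\end{proposition}
\begin{proof}
Suppose that $\nu(\C)<\infty$. Then $b=\Delta\varphi$ is bounded and integrable. The function $U$ of Lemma~\ref{lem:potential} tends to $+\infty$ unless $b=0$, in which case we take $U=0$. In both cases $U$ is bounded below. The harmonic function $\varphi-U$ equals $2\Ree g$ for an entire $g$, and $h=e^g$ makes $|h|^2e^{-\varphi}=e^{-U}$ bounded.

Suppose that $\nu(\C)=\infty$, so that $\int\Delta\varphi\dd A=\infty$. Choose $\chi\in\D$ with $0\leq\chi\leq\frac12$ and $\int\chi\Delta\varphi\dd A>4\pi$. Lemma~\ref{lem:potential}, applied to $b=\chi\Delta\varphi$, gives $U$ such that $(1+|z|^2)e^{-U}$ is bounded, while $\kappa=\varphi-U$ satisfies $\Delta\kappa\geq\frac12\Delta\varphi\geq0$. Take a point $a$ of the nonempty open set $\{\Delta\varphi>0\}$, and a function $\theta\in\D$ supported in that set and equal to one near $a$. By Lemma~\ref{lem:dbar}, there is $u\in L^2(e^{-\kappa}\dd A)$ with $\dbar u=\dbar\theta/(z-a)$. Then
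\[
h=\theta-(z-a)u
\]
satisfies $\dbar h=0$ and is therefore entire. Since $u$ is holomorphic near $a$, we have $h(a)=1$. Outside the compact set $\supp\theta$,
\[
|h|^2e^{-\varphi}=|z-a|^2e^{-U}\,|u|^2e^{-\kappa}\leq C|u|^2e^{-\kappa},
\]
so $|h|^2e^{-\varphi}$ is integrable.
\end{proof}

\subsection{Proof of the criterion}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $0\not\equiv f\in N_\Lambda$. Dividing by a power of $z$ and by a constant keeps $f$ in $N_\Lambda$, so we may assume $f(0)=1$. For $\rho\in\J$, Lemma~\ref{lem:jensen} and $V_\rho\geq0$ give $\sum m_\lambda V_\rho(\lambda)\leq\int\rho\log|f|\dd A$. By concavity of the logarithm,
\[
2\sum_\lambda m_\lambda V_\rho(\lambda)-H_\gamma(\rho)
\leq\int_{\{\rho>0\}}\rho\log\frac{|f|^2e^{-|z|^2}}{\pi\rho}\dd A\leq\log\|f\|^2.
\]
Hence $\E(\Lambda)<\infty$.

Conversely, assume $\E(\Lambda)<\infty$. By the Weierstrass theorem there is an entire function $P$ with $P(0)=1$ whose zero sequence is exactly $\Lambda$. Put
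\[
W=2\log|P|-|z|^2-\log\pi.
\]
Lemma~\ref{lem:jensen} shows that
\begin{equation}\label{eq:EW}
\E(\Lambda)=\sup_{\rho\in\J}\int\rho\,(W-\log\rho)\dd A,
\end{equation}
so Proposition~\ref{prop:duality} applies with $c=\E(\Lambda)$. Since $\log|P|$ is subharmonic and $|z|^2*\eta\leq|z|^2+1$, we have $W*\eta\geq W-1$. The resulting weight $\varphi$ thus satisfies
\begin{equation}\label{eq:weight}
\int|P|^2e^{\varphi}\dd\gamma\leq e^{\E(\Lambda)+1}<\infty.
\end{equation}
Let $h$ be given by Proposition~\ref{prop:realize}. The entire function $F=Ph$ is not identically zero and vanishes on $\Lambda$ with the required multiplicities. It remains to show that $F\in\F$.

If $|h|^2e^{-\varphi}$ is bounded, this is immediate from \eqref{eq:weight}. If $|h|^2e^{-\varphi}$ is integrable, then
\[
I:=\int|F|e^{-|z|^2/2}\dd A
\leq\Bigl(\int|P|^2e^{\varphi-|z|^2}\dd A\Bigr)^{1/2}
\Bigl(\int|h|^2e^{-\varphi}\dd A\Bigr)^{1/2}<\infty.
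\]
We conclude with the standard pointwise estimate (compare \cite[Chapter~2]{Zhu}). The submean inequality for the modulus of the entire function $w\mapsto F(z+w)e^{-\overline zw-|z|^2/2}$, integrated against $e^{-|w|^2/2}\dd A(w)$, gives
\begin{equation}\label{eq:pointwise}
2\pi|F(z)|e^{-|z|^2/2}\leq\int|F(z+w)|e^{-|z+w|^2/2}\dd A(w)=I.
\end{equation}
So $|F|e^{-|z|^2/2}$ is bounded as well as integrable, hence square integrable. Thus $0\not\equiv F\in N_\Lambda$.
\end{proof}

\section{The exact value and other exponents}\label{sec:complements}

\subsection{The value of the functional}
The functional $L$ also yields the duality formula of \cite[Proposition~1.8]{HouYang}.

\begin{corollary}
We have $e^{\E(\Lambda)}=\inf\int e^{2u}\dd\gamma$, where $u$ ranges over the subharmonic functions with $u(0)=0$ and $\Delta u\geq2\pi\sum m_\lambda\delta_\lambda$. A finite infimum is attained.
\end{corollary}
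\begin{proof}
With $P$ and $W$ as above, the competitors are the functions $u=\log|P|+v/2$ with $v$ subharmonic and $v(0)=0$, and $\int e^{2u}\dd\gamma=\int e^{v+W}\dd A$. Let $\rho\in\J$ be supported in $D_R$. On $D_{2R}$, the Riesz decomposition writes such a $v$ as a harmonic function vanishing at the origin plus $\int\log|1-z/w|\dd\sigma(w)$, where $\sigma$ is a finite positive measure with no atom at the origin. The moments of $\rho$ vanish, so $\int v\rho\dd A=\int V_\rho\dd\sigma\geq0$. Concavity of the logarithm and \eqref{eq:EW} now give $\E(\Lambda)\leq\log\int e^{v+W}\dd A$.

Suppose that $c=\E(\Lambda)$ is finite. The distribution $L$ in \eqref{eq:sandwich} was constructed without reference to $\eta$, and it is given by a subharmonic function $v$ because $\Delta L\geq0$. Put $\eta_\varepsilon(z)=\varepsilon^{-2}\eta(z/\varepsilon)$ for $0<\varepsilon<1$. Since $\eta_\varepsilon\in\K$, we have $v(0)=\lim_{\varepsilon\to0}L(\eta_\varepsilon)\geq0$. Also $v*\eta_\varepsilon\geq v$ and $W*\eta_\varepsilon\geq W-\varepsilon^2$. The last step of the proof of Proposition~\ref{prop:duality}, with $\eta_\varepsilon$ in place of $\eta$, therefore gives $\int e^{v+W}\dd A\leq e^{c+\varepsilon^2}$ for every $\varepsilon$. Hence $v-v(0)$ attains the value $e^c$.
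\end{proof}

\subsection{The spaces \texorpdfstring{$\mathcal F^p$}{Fp}}
For $0<p<\infty$, let $\mathcal F^p$ be the space of entire $f$ with $fe^{-|z|^2/2}\in L^p(A)$.

\begin{corollary}
A locally finite sequence $\Lambda$ in $\C\setminus\{0\}$ is a uniqueness sequence for $\mathcal F^p$ if and only if
\[
\sup_{\rho\in\J}\Bigl\{p\sum_\lambda m_\lambda V_\rho(\lambda)
-\int\rho\Bigl(\log\rho+\frac p2|z|^2\Bigr)\dd A\Bigr\}=+\infty.
\]
\end{corollary}
\begin{proof}
If $f\in\mathcal F^p$ vanishes on $\Lambda$ and is normalized as before by $f(0)=1$, the same concavity argument bounds the supremum by $\log\int|f|^pe^{-p|z|^2/2}\dd A$. If the supremum is finite, apply Proposition~\ref{prop:duality} to $W=p\log|P|-p|z|^2/2$. Since $W*\eta\geq W-p/2$, we obtain $Pe^{\varphi/p-|z|^2/2}\in L^p$. Proposition~\ref{prop:realize}, applied to $2\varphi/p$, gives an entire $h\not\equiv0$ with $he^{-\varphi/p}$ in $L^\infty$ or in $L^2$. By H\"older's inequality, $Phe^{-|z|^2/2}\in L^s$ for some $0<s\leq p$. The argument for \eqref{eq:pointwise}, with $s$th powers, shows that this function is bounded. Hence $Ph\in\mathcal F^p$.
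\end{proof}

\end{document}
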